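\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Reu}{\mathcal R}
\newcommand{\Sph}{\mathbb S^2}

\title{Local minimality of the Meissner tetrahedra and volume bounds for bodies of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Meissner tetrahedra are shown to minimize the volume among all three dimensional bodies of constant width whose circumradius is close enough to the largest possible value. In particular they are strict local minimizers, and a stability estimate with the optimal exponent holds. It is also shown that every body of unit constant width has volume greater than $0.4139$, improving the bound $0.41275$ of Jiang.
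\end{abstract}

\section{Introduction}

A convex body has constant width if its projections on all lines have the same length. This length equals one throughout the paper. In the plane, the Blaschke--Lebesgue theorem states that the Reuleaux triangle has the least area. In dimension three the expected minimizers are the two \textbf{Meissner tetrahedra}, obtained by rounding three edges of the Reuleaux tetrahedron \cite{KW,MMO}. Their volume is
\[ V_M=\pi\Big(\frac23-\frac{\sqrt3}{4}\arccos\frac13\Big)=0.419860\ldots \]
The following statement goes back to Bonnesen and Fenchel \cite{BF}.

\begin{conj}\label{conj}
Every body $K\subset\mathbb R^3$ of unit constant width satisfies $|K|\ge V_M$.
\end{conj}

Partial results are of two kinds.
\begin{itemize}[noitemsep,topsep=2pt]
\item \emph{Special classes.} Campi, Colesanti and Gronchi \cite{CCG} solved the problem for bodies of revolution. Meissner polyhedra were introduced in \cite{MR} and are dense among bodies of constant width \cite{Hynd}. Bogosel \cite{Bog} expressed their volume through the lengths of their dual edges and proved the conjecture for Meissner pyramids.
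\item \emph{General lower bounds.} Chakerian \cite{Cha} obtained $0.3649$ and Nishioka \cite{Nis} obtained $0.3807$. The bound $0.41104$ announced by Hyra (see \cite{Jiang}) was raised to $0.41275$ by Jiang \cite{Jiang}. For bodies containing a regular tetrahedron of unit edge, Jiang's estimate gives $0.4175$.
\end{itemize}
According to \cite{MW}, Liu has announced a proof of Conjecture \ref{conj} in an AI-assisted preprint of 2026. We have not been able to consult it, and \cite{Jiang} treats the problem as open. If confirmed, that proof would give $|K|\ge V_M$ in all cases. Nothing below depends on it, and the stability estimate \eqref{eq:intro} does not follow from the statement of the conjecture.

Let $R(K)$ be the circumradius of $K$. By Jung's theorem $R(K)\le\sqrt{3/8}=0.61237\ldots$, with equality for the Meissner tetrahedra. The main result of this paper (Theorem \ref{thm:local}) gives constants $\varepsilon,\gamma>0$ such that, whenever $R(K)\ge\sqrt{3/8}-\varepsilon$, some Meissner tetrahedron $M$ satisfies
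\begin{equation}\label{eq:intro}
|K|-V_M\ge\gamma\,|K\triangle M|.
\end{equation}
Thus Conjecture \ref{conj} holds on a full Hausdorff neighborhood of the Meissner tetrahedra, with no restriction on the structure of $K$. The second result (Theorem \ref{thm:bound}) is that $|K|>0.4139$ for every $K$, and that $|K|>V_M$ when $R(K)\le0.6026$. The conjecture is not proved here for the remaining circumradii.

Section \ref{sec:prelim} collects the facts needed about constant width. Section \ref{sec:tetra} proves \eqref{eq:intro}, with $\gamma=1/215$, for bodies containing a regular tetrahedron of unit edge. Section \ref{sec:local} reduces nearby bodies to this case. Section \ref{sec:general} contains the general lower bound; it is the only part which uses results from \cite{Jiang}. Elementary inequalities are checked in Appendix \ref{app}.

\section{Constant width bodies and Meissner tetrahedra}\label{sec:prelim}

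Let $K$ have unit constant width and support function $h$, extended to $\mathbb R^3$ by homogeneity. The following facts are standard \cite{MMO,Sch,How}.
\begin{itemize}[noitemsep,topsep=2pt]
\item $K$ is the intersection of the unit balls centered at its points. If $n$ is an outer unit normal at $x\in\partial K$, then the \emph{opposite point} $x^*=x-n$ belongs to $K$. Every set of diameter one lies in a body of unit constant width.
\item $h$ is of class $C^{1,1}$ on $\Sph$. The eigenvalues $r_1,r_2$ of $Q=\nabla^2h+hI$ lie in $[0,1]$, and they are replaced by $1-r_1,1-r_2$ at the antipodal point. The surface area measure is $\det Q\,dn$, and $|\partial K|=\frac12\int_{\Sph}h\tr Q$. Under Hausdorff convergence, $\tr Q$ and $\det Q$ converge weakly-$*$ in $L^\infty$.
\item $R(K)=\sqrt{3/8}$ if and only if $K$ contains a regular tetrahedron of unit edge.
\end{itemize}
Volume and area are related by Blaschke's formula
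\begin{equation}\label{eq:blaschke}
|\partial K|=2|K|+\frac{2\pi}{3}.
\end{equation}

Fix the regular tetrahedron $T$ with vertices
\[ x_{1,2}=(\pm\tfrac12,0,d),\qquad x_{3,4}=(0,\pm\tfrac12,-d),\qquad d=1/\sqrt8. \]
The Reuleaux tetrahedron $\Reu$ is the intersection of the unit balls centered at the $x_i$. The twelve unit vectors $n_{ij}=x_i-x_j$ are the vertices of a cuboctahedron. They divide $\Sph$ into the triangles $P_i$ with vertices $n_{ij}$, $j\ne i$, their antipodals $-P_i$, and six spherical squares $S_e$, one for each edge $e$ of $T$. For instance, the square of the edge $x_1x_2$ has vertices $n_{13},n_{23},n_{24},n_{14}$.

The \emph{sector} $W_e$ is the intersection of the two closed half-spaces which are bounded by the planes of the faces through $e$ and do not contain $T$. The \emph{spindle} of $e$ is the intersection of all unit balls containing $e$. Its part inside $W_e$ is denoted by $C_e$.

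\begin{prop}\label{prop:structure}
If $T\subset K$, then $h(n)=x_i\cdot n$ on $P_i$. Moreover, $K$ coincides with $\Reu$ outside the six sectors, and $C_e\subset K\cap W_e\subset\Reu\cap W_e$.
\end{prop}

\emph{Proof:} The inclusions $C_e\subset K\subset\Reu$ follow from the first fact above. Each edge of $T$ is a diameter of $K$, so $n_{ij}$ is an outer normal at $x_i$. Hence so is every $n\in P_i$, and $x_i-n\in K$ for these $n$. Therefore $K$ contains the part of the unit ball centered at $x_i$ which lies in the cone generated by $T$ at $x_i$. These four cones cover the complement of the sectors. \hfill$\square$

\medskip
Two sectors meet inside $\Reu$ only in a set of zero volume. A Meissner tetrahedron $M$ based on $T$ is obtained by choosing one edge in each pair of opposite edges, called \emph{smoothed}, and replacing $\Reu\cap W_e$ by $C_e$. In the terminology of \cite{Bog}, $\partial M\cap W_e$ is a \emph{spindle surface} if $e$ is smoothed and a \emph{wedge surface}, made of two congruent spherical pieces, otherwise. In both cases its normals lie in $S_e$. By \cite[Section 3]{Bog}, the areas of the wedge and spindle surfaces are
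\begin{equation}\label{eq:areas}
A_w=4\arcsin\tfrac13-\arccos\tfrac13=0.128388\ldots,\qquad
A_s=\big(1-\tfrac{\pi\sqrt3}{6}\big)\arccos\tfrac13=0.114602\ldots
\end{equation}

\section{Bodies containing a regular tetrahedron}\label{sec:tetra}

In this section $K$ has unit constant width and contains $T$. Inside a sector, the area lost by $K$ with respect to $\Reu$ will turn out to be almost proportional to the volume lost. This will then be compared with Blaschke's formula. The idea of bounding the area by the flux of a vector field is due to Hyra, who used a radial field (see \cite[Section 6]{Jiang}). Here the field is adapted to an edge, so that the bound is exact on both the wedge and the spindle.

\subsection{Area and volume near one edge}

Consider $e=x_1x_2$ and drop the index $e$. Write a point as
\[ x=(s,t,d+z)=(s,t,-d-z'),\qquad \varrho=\sqrt{t^2+z^2}, \]
and regard $s,t,z,z'$ as functions of $x$. Then $W=\{z\ge\sqrt2|t|\}$ and
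\[ \Reu\cap W=\{x\in W: s^2+\varrho^2+\sqrt2z+|t|\le\tfrac14\},\qquad
C=\{x\in W:s^2+\varrho^2+\sqrt3\varrho\le\tfrac14\}. \]
On $W$ we have $\sqrt2\varrho\le\sqrt2z+|t|\le\sqrt3\varrho$, and the second inequality is an equality on $\partial W$. In particular $C$, $K$ and $\Reu$ have the same trace on $\partial W$. Let $U_0=(\Reu\cap W)\setminus C$ and $v_0=|U_0|$. Points of $\overline{U_0}$ satisfy
\begin{equation}\label{eq:U0}
s^2+\varrho^2+\tau\varrho=\tfrac14\ \text{ for some }\tau\in[\sqrt2,\sqrt3],\qquad \varrho<0.159,\qquad |t|<0.092 .
\end{equation}

Define
\[ g=\tfrac34-s^2-t^2-z^2,\qquad g'=\tfrac34-s^2-t^2-z'^2 . \]
Since $1-|x-x_{1,2}|^2=g\pm s$ and $1-|x-x_{3,4}|^2=g'\pm t$, we have
\begin{equation}\label{eq:gaps}
|s|\le g\quad\text{and}\quad |t|\le g'\quad\text{on }K.
\end{equation}
Consider the vector field
\[ Z=\frac2N\Big(\frac59s,\,t,\,z\Big),\qquad N=\frac14+\varrho^2+\frac{s^2}{9},\qquad \chi=\dv Z. \]
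It is tangent to $\partial W$. In Appendix \ref{app}(i) it is checked that
\begin{equation}\label{eq:chi}
17.2\le\chi\le18.4\quad\text{and}\quad N\le\tfrac5{18}\quad\text{on }\overline{U_0}.
\end{equation}
Finally, set
\[ \Sigma=\partial K\cap W,\quad A=|\Sigma|,\quad U=(\Reu\cap W)\setminus K,\quad v=|U|,\quad \Delta=\int_\Sigma(Z\cdot n-1), \]
where $n$ is the outer normal. Note that $U\subset U_0$ and $\Sigma\subset\overline{U_0}$.

\begin{lemma}\label{lem:edge}
(a) We have $\Delta\ge2\int_\Sigma g(x^*)\ge0$ and
\begin{equation}\label{eq:flux}
A_w-A=\int_U\chi+\Delta .
\end{equation}
In particular $A\le A_w$. Moreover $A_w-A_s=\int_{U_0}\chi$.

(b) We have $\int_\Sigma z'(x^*)\ge\frac{17.2}{\sqrt2}\,v$ and $\big|\int_\Sigma t(x^*)\big|\le0.092\,A$.
\end{lemma}

\emph{Proof:} (a) For a unit vector $n$ and $x^*=x-n$, expanding the squares gives
\[ N\,(Z\cdot n-1)=g(x^*)+\tfrac89\,s(x)\,s(x^*). \]
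On $\Sigma$ we have $|s(x)|\le\frac12$ and $x^*\in K$. By \eqref{eq:gaps} the right side is at least $\frac59g(x^*)$, so $Z\cdot n-1\ge2g(x^*)$ by \eqref{eq:chi}.

On the wedge and spindle surfaces, $x^*$ is at distance one from both $x_1$ and $x_2$. There $g(x^*)=s(x^*)=0$, hence $Z\cdot n=1$. The divergence theorem now gives
\[ A+\Delta=\int_{K\cap W}\chi,\qquad A_w=\int_{\Reu\cap W}\chi,\qquad A_s=\int_C\chi . \]

(b) Let $Y=(z+2d)Z-(0,0,1)$. Since $z'(x^*)=n_3-z-2d$,
\[ Y\cdot n=(z+2d)(Z\cdot n-1)-z'(x^*). \]
This is at least $-z'(x^*)$ on $\Sigma$. It vanishes on the wedge surface, where $x^*\in\{x_3,x_4\}$. Apply the divergence theorem to $\Reu\cap W$ and to $K\cap W$ and subtract. The contributions of $\partial W$ cancel, so
\[ \int_\Sigma z'(x^*)\ge-\int_\Sigma Y\cdot n=\int_U\Big((z+2d)\chi+\frac{2z}{N}\Big)\ge\frac{17.2}{\sqrt2}\,v. \]
The same argument with a constant field shows that $\int_\Sigma n_2$ equals the corresponding integral on the wedge surface, which is zero by symmetry. Thus $\int_\Sigma t(x^*)=\int_\Sigma t(x)$, and \eqref{eq:U0} applies. \hfill$\square$

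\subsection{Interaction of two opposite edges}

If $\chi$ were constant, \eqref{eq:flux} and \eqref{eq:blaschke} would already give $|K|\ge V_M$. The oscillation of $\chi$ has to be absorbed by the terms $\Delta$. One of them may vanish, so opposite edges must be considered together.

Denote by $\Sigma',A',v',\Delta'$ the quantities attached to the edge $x_3x_4$. The symmetry of $T$ which exchanges $s$ with $t$ and $z$ with $z'$ exchanges the two edges, so Lemma \ref{lem:edge} has a counterpart for $\Sigma'$.

\begin{lemma}\label{lem:pair}
We have $\Delta+\Delta'\ge3890\,vv'$.
\end{lemma}

\emph{Proof:} For any points $p,q$, a direct computation using $4d^2=\frac12$ gives
\[ 1-|p-q|^2=g(q)+2s(p)s(q)+g'(p)+2t(p)t(q)-2z(p)z'(q). \]
This is nonnegative when $p,q\in K$. Take $q=x^*$ with $x\in\Sigma$ and $p=y^*$ with $y\in\Sigma'$, and integrate over $\Sigma\times\Sigma'$. By \eqref{eq:gaps} and Lemma \ref{lem:edge}(b),
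\[ \Big|\int_{\Sigma'}s(y^*)\int_\Sigma s(x^*)\Big|\le0.092\,A'\int_\Sigma g(x^*), \]
and similarly for the terms in $t$. Therefore
\[ 17.2^2\,vv'\le2\int_{\Sigma'}z(y^*)\int_\Sigma z'(x^*)
\le1.184\Big(A'\int_\Sigma g(x^*)+A\int_{\Sigma'}g'(y^*)\Big)\le0.592\,A_w(\Delta+\Delta'). \]
The result follows from $A_w<0.1284$. \hfill$\square$

\subsection{Comparison with the Meissner tetrahedra}

\begin{thm}\label{thm:tetra}
Let $K$ be a body of unit constant width containing $T$. There is a Meissner tetrahedron $M$ based on $T$ such that
\[ |K|-V_M\ge\frac1{215}\,|K\triangle M|. \]
In particular $|K|\ge V_M$, with equality only for the Meissner tetrahedra.
\end{thm}

\emph{Proof:} Let $\bar\chi=(A_w-A_s)/v_0$ be the mean of $\chi$ on $U_0$. By \eqref{eq:areas} and \eqref{eq:chi}, $v_0>0.000748$. For one edge put
\[ E=\int_U(\bar\chi-\chi)=\int_{U_0\setminus U}(\chi-\bar\chi). \]
Then $E\le(\bar\chi-17.2)v$ and $E\le(18.4-\bar\chi)(v_0-v)$. Averaging these bounds with weights $1-v/v_0$ and $v/v_0$ gives $E\le1.2\,v(v_0-v)/v_0$.

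For a pair of opposite edges put $\xi=v_0-v-v'$. Since
\[ v(v_0-v)+v'(v_0-v')=2vv'+v_0\xi-\xi^2, \]
we obtain
\begin{equation}\label{eq:E}
E+E'\le\frac{2.4}{v_0}\,vv'+1.2\,\xi\le3209\,vv'+1.2\,\xi .
\end{equation}

In what follows, sums run over the three pairs of opposite edges. A Meissner tetrahedron has one wedge and one spindle in each pair. Hence Proposition \ref{prop:structure} and \eqref{eq:flux} give, for any such $M$,
\[ |K|-|M|=\sum\xi,\qquad |\partial K|-|\partial M|=\bar\chi\sum\xi-\sum(\Delta+\Delta'-E-E'). \]
By \eqref{eq:blaschke} the second quantity is twice the first. Using Lemma \ref{lem:pair} and \eqref{eq:E},
\[ (\bar\chi-2)\sum\xi\ge681\sum vv'-1.2\sum\xi . \]
As $0<\bar\chi-0.8\le17.6$, it follows that
\begin{equation}\label{eq:deficit}
|K|-V_M=\sum\xi\ge38\sum vv' .
\end{equation}

Label each pair so that $v\le v'$, and let $M$ be smoothed along the primed edges. Then $|K\triangle M|=\sum(v+v_0-v')=\sum(2v+\xi)$. From $v_0v=v(v+v'+\xi)$ we get $v\le2vv'/v_0+\xi_+$. From $(v_0-v)(v_0-v')\ge0$ we get $\xi_+\le\xi+vv'/v_0$. Thus $2v+\xi\le6vv'/v_0+3\xi$, and \eqref{eq:deficit} gives $|K\triangle M|\le215\sum\xi$. \hfill$\square$

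\section{Local minimality}\label{sec:local}

A body close to a Meissner tetrahedron need not contain a unit regular tetrahedron. It will be shown that inserting one decreases the volume. The body is first placed inside a rhombic dodecahedron of unit width. Such a position always exists by a theorem of Makeev (see \cite{Kup}), but only the following local version is needed.

\begin{lemma}\label{lem:position}
Let $K_k$ be bodies of unit constant width converging to a Meissner tetrahedron $M$ based on $T$. After rigid motions tending to the identity, their support functions satisfy, for large $k$,
\begin{equation}\label{eq:position}
h(n_{ij})=\tfrac12\qquad\text{for all }i\ne j.
\end{equation}
\end{lemma}

\emph{Proof:} By constant width it is enough to consider $i<j$. To a rigid motion $G$ associate the vector $(h_{GM}(n_{ij})-\frac12)_{i<j}\in\mathbb R^6$. This map is $C^1$ and vanishes at the identity. Its differential sends a rigid velocity field $w$ to $(w(x_i)\cdot n_{ij})_{i<j}$.

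Rigid fields satisfy $w(x_i)\cdot n_{ij}=w(x_j)\cdot n_{ij}$. So if $w$ is in the kernel, each $w(x_i)$ is orthogonal to three independent vectors, and $w=0$. The differential is therefore invertible. The maps defined in the same way by $K_k$ converge uniformly to this one. By degree theory they have zeros tending to the identity. \hfill$\square$

\medskip
Put $\phi_i(n)=x_i\cdot n-h(n)$. This function is concave and homogeneous on $\mathbb R^3$. Under \eqref{eq:position} it vanishes at the vertices of $P_i$, so it is nonnegative on $P_i$.

\begin{lemma}\label{lem:difference}
Let $K,K'$ have unit constant width, with $T\subset K'$. Denoting by $h',Q'$ the quantities attached to $K'$, we have
\[ |\partial K|-|\partial K'|\ge\sum_i\int_{P_i}\phi_i\,(2-\tr Q)-\sum_e\int_{S_e}(h'-h)_+(\det Q+\det Q'). \]
\end{lemma}

\emph{Proof:} The function $\psi=h'-h$ is odd. Since $h\mapsto\tr Q$ is a symmetric operator and $\int\psi=0$,
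\[ |\partial K|-|\partial K'|=\frac12\int_{\Sph}\psi\,(2-\tr Q-\tr Q'), \]
and the integrand is even. On $P_i$ we have $\psi=\phi_i$ and $Q'=0$.

For the squares, note that $1-\tr Q(n)=\det Q(-n)-\det Q(n)$. With $b=\det Q+\det Q'$, the integrand equals $\psi(n)(b(-n)-b(n))$. This is at least $-\psi_+(n)b(n)-\psi_+(-n)b(-n)$. \hfill$\square$

\begin{prop}\label{prop:insert}
There is $\gamma_0>0$ with the following property. Let $K_k\to M$ be as in Lemma \ref{lem:position} and satisfy \eqref{eq:position}. For large $k$ there is a body $K_k'\supset T$ of unit constant width such that
\[ |K_k|-|K'_k|\ge\gamma_0\,|K_k\triangle K'_k| . \]
\end{prop}

\emph{Proof:} We omit the index $k$. Let $\delta=\max_i\max_{P_i}\phi_i$, which tends to zero. If $\delta=0$ then $T\subset K$ and we take $K'=K$. Assume $\delta>0$. The letter $C$ denotes absolute constants.

\smallskip
\textbf{Step 1: the triangles.} Let $a,b,c$ be the vertices of $P_i$. To the side $ab$ attach the vector $m=a+b+\eta c$, where $\eta>0$ is small, and proceed likewise for the other two sides. We claim that $\eta$ can be fixed so that
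\begin{equation}\label{eq:gain}
2\int_{P_i}\phi_i\ge0.129\sum_{\text{sides}}\phi_i(m).
\end{equation}
Project $P_i$ radially onto the flat triangle $abc$. The Jacobian is $w(p)=\sqrt{2/3}\,|p|^{-3}\le\frac32$, and $\int_{abc}w=|P_i|=3\arccos\frac13-\pi>0.5512$. Since $|p|\le1$ and $\phi_i\ge0$, we have $\int_{P_i}\phi_i\ge\int_{abc}\phi_iw$.

By concavity, $\phi_i$ is above its piecewise affine interpolant with nodes $a,b,c$ and the three points $m/(2+\eta)$. As $\eta\to0$, the hat functions of these three points converge in $L^1$ to the midpoint hat functions of the subdivision of $abc$ into four equal triangles. The three corner hat functions of that subdivision have total integral $\sqrt3/16$. By symmetry, each midpoint hat function has $w$-weighted integral greater than
\[ \tfrac13\big(0.5512-\tfrac32\cdot\tfrac{\sqrt3}{16}\big)>0.1295 . \]
As $\phi_i(m/(2+\eta))=\phi_i(m)/(2+\eta)$, this proves \eqref{eq:gain}.

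Concavity also gives $\sum_i\int_{P_i}\phi_i\ge\delta/C$. Finally, $\tr Q$ tends weakly to zero on $P_i$, so
\begin{equation}\label{eq:small}
0\le\int_{P_i}\phi_i\tr Q\le\delta\int_{P_i}\tr Q=o(\delta).
\end{equation}

\smallskip
\textbf{Step 2: linear majorants.} For the side $ab$, let $q\in K$ satisfy $q\cdot m=h(m)$, and set $\ell(n)=(x_i-q)\cdot n$. Then $\ell\ge\phi_i$ everywhere and $\ell(m)=\phi_i(m)$. Consequently
\begin{equation}\label{eq:ell}
\ell(a),\ell(b),\ell(c)\ge0,\qquad \ell(a)+\ell(b)\le\phi_i(m),\qquad |x_i-q|\le C\delta .
\end{equation}
In particular $\phi_i\le C\delta$ on $\Sph$, and $K\cup T$ has diameter at most $1+C\delta$.

\smallskip
\textbf{Step 3: the competitor.} The set $(K\cap\Reu)\cup T$ has diameter one. Let $K'$ be a body of unit constant width containing it. Since $K\cap\Reu\to M$, we also have $K'\to M$.

Fix $n\in\Sph$ and let $y$ minimize $y\cdot n$ over $K\cap\Reu$. This set has interior points, so
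\[ n=\lambda_0\nu_0+\sum_{i=1}^4\lambda_i\nu_i,\qquad \nu_i=x_i-y\ \ (i\ge1), \]
with nonnegative coefficients. Here $\lambda_i=0$ unless $|\nu_i|=1$, and $\lambda_0=0$ unless $-\nu_0$ is an outer unit normal of $K$ at $y$.

For the vectors which do occur, $h(-\nu_0)=-y\cdot\nu_0$ and $h(-\nu_i)=1-h(\nu_i)=-y\cdot\nu_i+\phi_i(\nu_i)$. As $y\in K'$ and $h$ is subadditive,
\begin{equation}\label{eq:psi}
h'(n)-h(n)=h(-n)-h'(-n)\le h(-n)+y\cdot n\le\sum_{i=1}^4\lambda_i\phi_i(\nu_i).
\end{equation}
These vectors are unit vectors joining $y$ to points of $K\cup T$. Their mutual scalar products are therefore at least $\frac12-C\delta$. The sum of the coefficients is at least one, so $n\cdot\nu_i\ge\lambda_i+(\frac12-C\delta)(1-\lambda_i)$ when $\lambda_i>0$. Hence, for these indices,
\begin{equation}\label{eq:lambda}
\lambda_i\le2\,n\cdot\nu_i-1+C\delta .
\end{equation}
It follows that $h'-h\le C\delta$. By oddness $|h'-h|\le C\delta$, and so $|K\triangle K'|\le C\delta$.

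\smallskip
\textbf{Step 4: the squares.} For each edge $e$ and each $i$, choose one of the three forms of Step 2 attached to $P_i$ and call it $\ell_{i,e}$.
\begin{itemize}[noitemsep,topsep=2pt]
\item If $x_i\in e$, use the side of $P_i$ which borders $S_e$.
\item If the edge opposite to $e$ is $x_ix_j$, use the side of $P_i$ which starts at $n_{ij}$ in the positive orientation.
\end{itemize}
Every side of every $P_i$ is used once by each rule.

Let $y_M(n)$ minimize $y\cdot n$ over $M$, and put $\bar\nu_i=x_i-y_M(n)$. Since $M$ is strictly convex, the point $y$ of Step 3 converges to $y_M(n)$ uniformly in $n$. The forms $\ell_{i,e}/\delta$ stay in a bounded set. The functions $\det Q$ and $\det Q'$ are bounded by one and converge weakly-$*$ to $\det Q_M$. Therefore \eqref{eq:psi} and \eqref{eq:lambda} give
\begin{equation}\label{eq:square}
\int_{S_e}(h'-h)_+(\det Q+\det Q')\le2\sum_i\int_{S_e\cap\{|\bar\nu_i|=1\}}(2n\cdot\bar\nu_i-1)_+\,\ell_{i,e}(\bar\nu_i)_+\det Q_M+o(\delta).
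\end{equation}
The integrals on the right are integrals over $\partial M\cap W_e$. We estimate them for $e=x_1x_2$, with $\ell=\ell_{1,e}$, $a=n_{14}$, $b=n_{13}$ and $c=n_{12}$. The index $2$ is treated like the index $1$.

Suppose that $e$ is smoothed. The spindle surface has normal $n=(\sin\vartheta,\cos\vartheta\sin\varphi,\cos\vartheta\cos\varphi)$ and area element $(\cos\vartheta-\frac{\sqrt3}2)\,d\vartheta\,d\varphi$, where $|\vartheta|\le\frac\pi6$ and $|\tan\varphi|\le\frac1{\sqrt2}$. Almost everywhere, only the indices $1$ and $2$ contribute. We have
\[ \bar\nu_1=\Big(\tfrac12,\tfrac{\sqrt3}2\sin\varphi,\tfrac{\sqrt3}2\cos\varphi\Big)=\alpha_+a+\alpha_-b-\beta c,\qquad
\alpha_\pm=\tfrac{\sqrt3}{2}\Big(\tfrac{\cos\varphi}{\sqrt2}\pm\sin\varphi\Big), \]
with $\alpha_\pm,\beta\ge0$ and $\int\alpha_\pm\,d\varphi=1/\sqrt2$. By \eqref{eq:ell}, $\ell(\bar\nu_1)_+\le\alpha_+\ell(a)+\alpha_-\ell(b)$. Also $2n\cdot\bar\nu_1-1=\sqrt3\cos\vartheta+\sin\vartheta-1\ge0$, and the term $\sin\vartheta$ integrates to zero. So the contribution of $i=1$ to \eqref{eq:square} is at most
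\[ \sqrt2\,(\sqrt3-1)\big(1-\tfrac{\pi\sqrt3}6\big)\big(\ell(a)+\ell(b)\big)\le0.097\,\phi_1(m). \]

Suppose that $e$ is not smoothed. On the half of the wedge surface centered at $x_3$, which has area $A_w/2$, we have $\bar\nu_i=n_{i3}$ for $i=1,2,4$. On this half, $2n\cdot n_{13}-1$ and $2n\cdot n_{23}-1$ are nonnegative, have equal integrals, and have sum at most $2(\sqrt3-1)$. Adding the half centered at $x_4$, the contribution of $i=1$ is at most
\[ (\sqrt3-1)A_w\big(\ell(a)+\ell(b)\big)\le0.097\,\phi_1(m). \]
The normals of the first half are separated from $n_{43}$ by the great circle through $n_{13}$ and $n_{23}$. Hence $n\cdot n_{43}\le1/\sqrt3$, and the contribution of $i=4$ is at most
\[ \big(\tfrac2{\sqrt3}-1\big)A_w\,\ell_{4,e}(n_{43})\le0.02\,\phi_4(m), \]
where $m$ is the vector attached to the chosen side of $P_4$. The index $3$ is symmetric.

\smallskip
\textbf{Step 5: conclusion.} The sum of \eqref{eq:square} over the six edges is at most $0.117\sum_i\sum_{\text{sides}}\phi_i(m)+o(\delta)$. Lemma \ref{lem:difference}, \eqref{eq:gain} and \eqref{eq:small} then give, for large $k$,
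\[ |\partial K|-|\partial K'|\ge2\Big(1-\frac{0.117}{0.129}\Big)\sum_i\int_{P_i}\phi_i-o(\delta)\ge\frac\delta C . \]
The proposition follows from \eqref{eq:blaschke} and $|K\triangle K'|\le C\delta$. \hfill$\square$

\medskip
Combining this with Section \ref{sec:tetra} gives the main result.

\begin{thm}\label{thm:local}
There exist $\varepsilon,\gamma>0$ with the following property. For every body $K\subset\mathbb R^3$ of unit constant width with $R(K)\ge\sqrt{3/8}-\varepsilon$, there is a Meissner tetrahedron $M$ such that
\[ |K|-V_M\ge\gamma\,|K\triangle M|. \]
\end{thm}

\emph{Proof:} Otherwise there are bodies $K_k$ with $R(K_k)\to\sqrt{3/8}$ such that
\[ |K_k|-V_M<\tfrac1k|K_k\triangle M| \]
for all Meissner tetrahedra $M$, in every position. After translations, a subsequence converges to a body of constant width with circumradius $\sqrt{3/8}$ and volume at most $V_M$. By Theorem \ref{thm:tetra} the limit is a Meissner tetrahedron, which we may suppose based on $T$.

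Apply Lemma \ref{lem:position} and Proposition \ref{prop:insert}, and then Theorem \ref{thm:tetra} to $K_k'$. This gives Meissner tetrahedra $M_k$ such that, for large $k$,
\[ |K_k|-V_M\ge\gamma_0|K_k\triangle K_k'|+\tfrac1{215}|K_k'\triangle M_k|\ge\min\big(\gamma_0,\tfrac1{215}\big)\,|K_k\triangle M_k| . \]
This is a contradiction. \hfill$\square$

\medskip
The exponent one on $|K\triangle M|$ cannot be lowered, because $|K|-V_M\le|K\triangle M|$ always holds. Since the circumradius is continuous, we also obtain the following.

\begin{cor}
Up to rigid motions, the Meissner tetrahedra are strict local minimizers of the volume, for the Hausdorff distance, among all bodies of unit constant width.
\end{cor}

\section{The general case: a lower bound}\label{sec:general}

In this section $R=R(K)$, and the origin is the center of the circumscribed ball.

\subsection{Circumradius at most $0.61$}

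Hyra's estimate uses the fact that opposite points lie in the circumscribed ball. The same information is used here, through a divergence identity on the sphere of normals.

\begin{prop}\label{prop:radius}
If $R\le0.61$, then $|K|>0.4139+0.67\,(0.3721-R^2)$.
\end{prop}

\emph{Proof:} Averaging $h$ over small rotations preserves constant width and does not increase $\max h$. It is thus enough to prove \eqref{eq:areabound} below for smooth $h$ with $h\le R$.

Put $u=h-\frac12$ and $\sigma=u^2+|\nabla h|^2$. The function $u$ is odd and $\sigma$ is even. The boundary points with normals $\pm n$ have squared norms $\frac14\pm u+\sigma$. Therefore
\begin{equation}\label{eq:states}
|u|\le0.11,\qquad 0\le\sigma\le R^2-\tfrac14-|u| .
\end{equation}
Let $\kappa=0.017458$ and
\[ f(u,\sigma)=\tfrac14-\kappa+0.0615(\sigma+2u)+0.0565\,\sigma^2+0.135\,\sigma u-0.03\,u^2 . \]
The cofactor matrix $\cof Q$ is divergence free, and $\nabla\sigma=(2Q-I)\nabla h$. Let $p_1,p_2$ be the components of $\nabla h$ in an orthonormal eigenbasis of $Q$. Then $\dv(f\,\cof Q\,\nabla h)$ equals
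\[ \mathcal D(u;r_1,r_2)=f\,\big(2r_1r_2-(\tfrac12+u)(r_1+r_2)\big)+(f_u-f_\sigma)(r_2p_1^2+r_1p_2^2)+2f_\sigma r_1r_2(p_1^2+p_2^2). \]
Its value at $-n$ is $\mathcal D(-u;1-r_1,1-r_2)$. Since $\int\tr Q=4\pi$, we obtain $2\pi-|\partial K|=\int_{\Sph}\mathcal T$, where
\[ \mathcal T=\tfrac12(r_1+r_2)-r_1r_2+\mathcal D(u;r_1,r_2)+\mathcal D(-u;1-r_1,1-r_2). \]

For fixed $u,p_1,p_2$, the function $\mathcal T$ is affine in each of $r_1,r_2$. So it suffices to bound it at the corners of $[0,1]^2$. Define
\begin{align*}
\mathcal A(u,\sigma)&=(1-2u)f+(\sigma-u^2)(f_\sigma+f_u),\\
\mathcal B(u,\sigma)&=\tfrac12-(\tfrac12+u)f(u,\sigma)-(\tfrac12-u)f(-u,\sigma)-(\sigma-u^2)(f_\sigma-f_u).
\end{align*}
At $(1,1)$ and $(0,0)$, $\mathcal T$ equals $\mathcal A(u,\sigma)$ and $\mathcal A(-u,\sigma)$ respectively. At $(1,0)$ and $(0,1)$ it is a convex combination of $\mathcal B(u,\sigma)$ and $\mathcal B(-u,\sigma)$. Appendix \ref{app}(ii) shows that, under \eqref{eq:states},
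\[ \mathcal A\le\tfrac14+\kappa-0.23\,(0.3721-R^2),\qquad \mathcal B\le\tfrac14+\kappa . \]
Hence
\[ \mathcal T\le\tfrac14+\kappa-0.23\,(0.3721-R^2)\big(r_1r_2+(1-r_1)(1-r_2)\big). \]
Integration gives
\begin{equation}\label{eq:areabound}
|\partial K|\ge\pi-4\pi\kappa+0.46\,(0.3721-R^2)\,|\partial K| .
\end{equation}
By \eqref{eq:blaschke}, $|K|\ge\frac\pi6-2\pi\kappa+0.23\,(0.3721-R^2)|\partial K|$. Here $\frac\pi6-2\pi\kappa>0.4139$. This in turn gives $|\partial K|>2.92$, and the result follows. \hfill$\square$

\subsection{Circumradius at least $0.61$}

Put $\omega=\frac38-R^2$, so that $0\le\omega\le0.0029$. We use the following results of Jiang \cite[Theorem 2.1 with its proof, Lemmas 3.1 and 4.1]{Jiang}.

The body $K$ contains a tetrahedron $T_0$ inscribed in the circumscribed sphere, with acute faces and with the origin in its interior. If $l_e$ are its edge lengths and $D=\sum_e(1-l_e^2)$, then
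\[ D\le\frac{16\omega}{1-8\omega},\qquad |T_0|\ge\frac{\sqrt{(1-D)(2+D)}}{12}. \]
For a face $F$ with outer normal $\nu$ and at distance $h_F$ from the origin, put $k=R+h_F$. Then $K$ contains the region
\begin{equation}\label{eq:jiangface}
\big\{p+t\nu:\ p\in F,\ 0\le t\le t_0(p)\big\},\qquad (t_0(p)+k)^2=k^2+R^2-|p|^2 .
\end{equation}
Consider the union of $T_0$, of these four regions, and of the points of $K$ whose nearest point in $T_0$ lies on an edge. For $D\le0.06$ its volume is at least
\[ B(D)=\frac{\sqrt{(1-D)(2+D)}}{12}+0.243022\Big(1-\frac D6\Big)^{3/2}+0.056643-0.025672\,D-0.081\,D^2, \]
where Jiang's constants have been rounded so as to decrease $B$.

The inscribed ball of $K$ forces additional volume above the regions \eqref{eq:jiangface}.

\begin{prop}\label{prop:jung}
If $R\ge0.61$, then $|K|\ge B(D)+\frac49\,\omega\,|\partial T_0|\ge0.4175-1.24\,\omega$.
\end{prop}

\emph{Proof:} Fix a face $F$ with vertices $q_1,q_2,q_3$. Its circumcenter $h_F\nu$ lies inside $F$. Put $\rho^2=R^2-h_F^2$ and
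\[ \Theta_F=1-k^2-\rho^2=1-2R^2-2Rh_F . \]
Suppose that $\Theta_F>0$. Write $p\in F$ as a convex combination $p=\mu_0h_F\nu+\sum\mu_iq_i$, where $\mu_0$ is the pyramid function equal to one at $h_F\nu$ and to zero on $\partial F$. Define $t\ge0$ by
\[ (t+k)^2=(t_0(p)+k)^2+\mu_0\Theta_F=k^2+\big[(1-\mu_0)\rho^2-|p-h_F\nu|^2\big]+\mu_0(1-k^2). \]
The bracket is nonnegative, so $(t+k)^2\ge(1-\mu_0)k^2+\mu_0$ and $t\ge\mu_0(1-k)$. Also $(t+k)^2\le k^2+\rho^2+\Theta_F=1$.

Since $h\ge1-R$, the point $(1-R)\nu$ belongs to $K$. Let $y\in K$ and $\zeta=h_F-y\cdot\nu\le k$. Average the inequalities $|y-(1-R)\nu|^2\le1$ and $|y-q_i|^2\le1$ with weights $\mu_0$ and $\mu_i$. This gives
\[ |p+t\nu-y|^2\le1+|p-h_F\nu|^2-(1-\mu_0)\rho^2+t^2+2\zeta\big(t-\mu_0(1-k)\big)-\mu_0(1-k)^2 . \]
The right side is nondecreasing in $\zeta$ and equals one for $\zeta=k$. Thus $p+t\nu\in K$.

Now $t+k\le1$ implies $t-t_0(p)\ge\mu_0\Theta_F/2$, and $\int_F\mu_0=|F|/3$. The new points have their nearest point of $T_0$ inside a face, so they have not been counted in $B(D)$. Their total volume is at least
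\[ \frac16\sum_F\Theta_F|F|=\frac16\big((1-2R^2)|\partial T_0|-6R|T_0|\big). \]
The inradius of a tetrahedron is at most one third of its circumradius, that is, $9|T_0|\le R|\partial T_0|$. So the last quantity is at least $\frac16(1-\frac83R^2)|\partial T_0|=\frac49\omega|\partial T_0|$.

Finally $D\le16.39\,\omega<0.0476$, so $|T_0|>0.11637$ and $|\partial T_0|\ge9|T_0|/R>1.71$. Appendix \ref{app}(iii) gives $B(D)\ge0.4175-0.1215\,D$, and the second inequality follows. \hfill$\square$

\begin{thm}\label{thm:bound}
Every body $K\subset\mathbb R^3$ of unit constant width satisfies $|K|>0.4139$. If $R(K)\le0.6026$, then $|K|>V_M$.
\end{thm}

\emph{Proof:} For $R\le0.61$ use Proposition \ref{prop:radius}, whose right side exceeds $0.4199$ when $R\le0.6026$. For $R\ge0.61$, Proposition \ref{prop:jung} gives $|K|\ge0.4175-1.24\cdot0.0029>0.4139$. \hfill$\square$

\section{Concluding remarks}

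Theorem \ref{thm:local} applies to Meissner polyhedra with any number of vertices. The Meissner tetrahedra are therefore strict local solutions of all the finite dimensional problems formulated in \cite{Bog}, on a neighborhood which does not depend on the number of vertices. If they are the only global minimizers, then \eqref{eq:intro} extends by compactness to all bodies of constant width.

By Theorems \ref{thm:local} and \ref{thm:bound}, a counterexample to Conjecture \ref{conj} would have
\[ 0.6026<R(K)<\sqrt{3/8}-\varepsilon,\qquad 0.4139<|K|<V_M . \]
We have not been able to exclude this range. The constant $\varepsilon$ is not explicit, since weak convergence is used in \eqref{eq:small} and \eqref{eq:square}. Closing the gap by this method would require quantitative versions of these two estimates, valid down to $R(K)=0.6026$.

\appendix
\section{Analysis of some particular functions}\label{app}

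\textbf{(i) The bounds \eqref{eq:chi}.} Put $\mu=9N$. Differentiation gives
\[ \chi=\frac{46}{9N}-\frac{4}{N^2}\Big(\frac{5s^2}{81}+\varrho^2\Big)=\frac{26\mu+45-144\varrho^2}{\mu^2}. \]
By \eqref{eq:U0}, $\mu=\frac52-\tau\varrho+8\varrho^2$. Since $8\varrho<\sqrt2$, we have $\mu\le\frac52$, that is, $N\le\frac5{18}$.

Using $\mu^2\ge4.8\mu-5.76$ and $\tau\le\sqrt3$,
\[ 18.4\mu^2-26\mu-45+144\varrho^2\ge62.32\mu-150.984+144\varrho^2\ge4.8-108\varrho+640\varrho^2 . \]
The last polynomial has negative discriminant, so $\chi\le18.4$.

The expression $17.2\mu^2-26\mu-45+144\varrho^2$ increases with $\mu\ge\frac94$, so it is largest for $\tau=\sqrt2$. It is then a convex function of $\varrho$. It equals $-2.5$ at $\varrho=0$ and is less than $-0.2$ at $\varrho=0.159$. Hence $\chi\ge17.2$.

\medskip
\textbf{(ii) The functions $\mathcal A$ and $\mathcal B$.} Expansion gives
\[ \tfrac14+\kappa-\mathcal B=0.0345\,\sigma^2+0.195\,\sigma u+u^2\,(0.2775+0.292\,\sigma-0.195\,u). \]
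For $0\le u\le0.11$ all terms are nonnegative. For $u\le0$ the expression is nonnegative because $0.195^2<4\cdot0.0345\cdot0.2775$.

Next,
\begin{align*}
\mathcal A-\tfrac14-\kappa={}&-0.034916-0.342084\,u+0.246\,\sigma+0.3045\,\sigma^2+0.087\,\sigma u\\
&-0.4605\,u^2-0.113\,u\sigma^2-0.518\,\sigma u^2-0.015\,u^3 .
\end{align*}
For $|u|\le0.11$ and $\sigma\ge0$,
\[ \mathcal A_\sigma=0.246+0.087\,u-0.518\,u^2+(0.609-0.226\,u)\,\sigma\ge0.23 . \]
On the line $\sigma=0.1221+u$ we have
\[ \tfrac14+\kappa-\mathcal A=0.646\,(u+0.068)^2(u+0.11)+10^{-5}\big(92.64\,u^2+13.578633\,u+1.1207715\big). \]
This is positive for $u\ge-0.11$, as the last polynomial has negative discriminant. Under \eqref{eq:states} we have $0.1221+u-\sigma\ge0.3721-R^2\ge0$. Therefore $\frac14+\kappa-\mathcal A\ge0.23\,(0.3721-R^2)$.

\medskip
\textbf{(iii) The function $B$.} Replacing $(1-D/6)^{3/2}$ by $1-D/4$ gives a concave minorant of $B$. Its values at $D=0$ and $D=0.0476$ exceed $0.41751$ and $0.41173$ respectively. Hence $B(D)\ge0.4175-0.1215\,D$ on $[0,0.0476]$.

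\end{document}
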